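# Asymmetric induced subgraphs of prescribed order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schweitzer and Schweitzer proved that every finite asymmetric graph on at least two vertices contains one of 18 asymmetric graphs on 6, 7 or 8 vertices. We show that the same phenomenon occurs at every scale and in every finite binary language. For each $k\ge 6000$, every sufficiently large finite binary structure without an involution has an asymmetric induced substructure of order $k$ or $k+1$. The two values are necessary, even for bipartite graphs. For oriented graphs we obtain order exactly $k$, as predicted by Nešetřil's conjecture on critical asymmetric oriented graphs. We also determine all minimal asymmetric binary structures, finite or infinite.

## 1. Introduction

A structure is *asymmetric* if it has no nontrivial automorphism, and *involution-free* if it has no automorphism of order 2. All substructures are induced. An asymmetric structure on at least two vertices is *minimal* if no proper substructure on at least two vertices is asymmetric.

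### Previous work

Nešetřil conjectured that there are only finitely many finite minimal asymmetric graphs. Building on Sabidussi [10] and Nešetřil and Sabidussi [8], Schweitzer and Schweitzer [11] proved that there are exactly 18. They also proved that these are the finite minimal involution-free graphs. Finiteness fails for $r$-uniform hypergraphs for every $r\ge3$ (Jiang and Nešetřil [6]; see also [1]). Jiang and Nešetřil conjectured that it holds for edge-coloured graphs [6, Conjecture 2].

These results concern only the smallest asymmetric subgraphs. They leave open whether arbitrarily large asymmetric graphs can have all their proper asymmetric subgraphs of bounded order.

For oriented graphs, Nešetřil conjectured much more: every finite asymmetric oriented graph stays asymmetric after deleting a suitable vertex [6, Conjecture 1]. This would give asymmetric subgraphs of all smaller orders. Wójcik [12] proved the conjecture for digraphs containing no symmetric cycle.

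### Results

Fix a finite set $\Sigma$ of colours, with a map $\alpha\mapsto\alpha^*$ satisfying $\alpha^{**}=\alpha$. A *structure* assigns a colour $c(x,y)$ to each ordered pair of distinct vertices, with $c(y,x)=c(x,y)^*$. A colour is *undirected* if $\alpha^*=\alpha$, and *directed* otherwise.

Graphs have two undirected colours. Oriented graphs have the colours $0,\to,\leftarrow$. Any finite relational language of arity at most two is covered by colouring each pair with its quantifier-free type.

**Theorem 1.** For every $\Sigma$ and every $k\ge6000$ there is $N$ such that every finite involution-free structure with at least $N$ vertices has an asymmetric substructure of order $k$ or $k+1$.

There are arbitrarily large asymmetric bipartite graphs with no nonempty asymmetric subgraph of even order (Proposition 14). So "$k$ or $k+1$" cannot be replaced by "$k$". For oriented graphs this obstruction disappears.

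**Theorem 2.** For every $k\ge6000$ there is $N$ such that every involution-free oriented graph with at least $N$ vertices has an asymmetric subgraph of order exactly $k$.

The following consequences are immediate. The finiteness theorem of [11] is the case $k=2$ of (a), for graphs.

**Corollary 3.** Fix $\Sigma$.

(a) For every $k\ge 1$, only finitely many finite structures are minimal subject to being asymmetric and having at least $k$ vertices. The same holds with "involution-free" in place of "asymmetric".

(b) A hereditary class of finite structures either has finitely many involution-free members, or has an asymmetric member of order $k$ or $k+1$ for every $k\ge6000$. For oriented graphs, every order $k\ge6000$ occurs in the second case.

Call a structure *basic* if it is one of the following:

- a pair with a directed colour;
- a *rainbow triangle*, that is, a triangle with three distinct undirected colours;
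- one of the 18 graphs, drawn in two undirected colours.

**Theorem 4.** The minimal asymmetric structures, of arbitrary cardinality, are exactly the basic ones.

This proves Conjecture 2 of [6]. The finite case of Theorem 4 follows quickly from [11] and a theorem of Gallai. The infinite case uses our main argument.

We do not settle Nešetřil's vertex-deletion conjecture. Theorem 2 establishes its prediction only for $k\ge6000$ and graphs that are large in terms of $k$. The constant 6000 is not optimized, and we give no explicit bound on $N$.

### Method

Section 3 shows that a large structure without a small involution contains one of two patterns. For graphs, these are Mählmann's obstructions to bounded shrub-depth [7]. We give a direct proof for all binary structures.

Section 4 extracts asymmetric substructures from the patterns, with three exceptions: paths, threshold graphs and half graphs. Every finite subgraph of these on at least two vertices has an involution. Sections 5–7 therefore analyse how the rest of the structure attaches to them.

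## 2. Preliminaries

Fix $\Sigma$ and $k\ge6000$. A structure is *$k$-free* if it has no asymmetric substructure of order $k$ or $k+1$. The symbols $0,1$ denote two distinct undirected colours. Unless stated otherwise, two vertices are *adjacent* if their colour is not $0$. Degrees and connectivity refer to this relation.

A vertex $z\notin X$ *splits* $X$ if $c(z,\cdot)$ is not constant on $X$. A *module* is a set that no vertex splits. Every automorphism of a module extends by the identity to the whole structure. A structure on at least three vertices is *prime* if all its proper modules have at most one vertex.

We use the following patterns.

- A *ladder* is a sequence of distinct vertices $a_1,b_1,a_2,b_2,\dots$ for which there are colours $\alpha,\alpha'$ and $\beta\ne\gamma$ as follows. For $i<j$ we have $c(a_i,a_j)=\alpha$ and $c(b_i,b_j)=\alpha'$. The colour $c(a_i,b_j)$ is $\beta$ for $i\le j$ and $\gamma$ for $i>j$. The length of a ladder is its number of vertices.
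- A *half graph* is a ladder with $\beta=1$ and $\alpha=\alpha'=\gamma=0$.
- A *threshold sequence* $t_1,t_2,\dots$ has $c(t_i,t_j)=j\bmod 2$ for $i<j$.
- A *plain path* has colour $1$ on consecutive pairs and $0$ on all other pairs.
- A *bundle of size $t$* has distinct vertices $p_{r,i}$, in rows $r\in[t]$ and columns $i\in[t]$. There is a background function $B$ with $c(p_{r,i},p_{s,j})=B(i,j)$, except on *links*, the pairs with $r=s$ and $|i-j|=1$. On links, $c(p_{r,i},p_{r,i+1})=A(i)\ne B(i,i+1)$.

Plain paths and half graphs of even order at least 4 are prime. Their only nontrivial automorphism is the reversal, which fixes no vertex.

**Lemma 5.** Every finite involution-free structure on at least two vertices contains a basic structure.

*Proof.* Take a minimal involution-free substructure $Y$ on at least two vertices. It has no proper module with at least two vertices. Suppose it has no directed pair and no rainbow triangle. By Gallai's theorem [4], $Y$ has a partition into at least two modules, with at most two colours between the parts. The parts are singletons, so $Y$ is a graph. By [11, Theorem 2], it is one of the 18 graphs. ∎

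We record four elementary facts.

**(Tower)** Let $|X|\ge2$. A *tower over $X$* is a sequence $s_1,\dots,s_m$ outside $X$ in which $s_j$ sees all of $X\cup\{s_1,\dots,s_{j-1}\}$ in one undirected colour $u_j$, with $u_j\ne u_{j+1}$.

Suppose that no vertex of $X$ sees all the rest of $X$ in colour $u_1$. Then $s_j$ is the only vertex of $X\cup\{s_1,\dots,s_j\}$ that sees all the others in one colour. Hence every automorphism of $X\cup\{s_1,\dots,s_m\}$ fixes each $s_j$.

The supposition excludes at most one value of $u_1$, so it can be arranged by deleting $s_1$. In particular, a $k$-free structure has no tower of height $k$ over an asymmetric $X$ with $2\le|X|\le8$.

**(Hub)** Take at least four plain paths of distinct even orders, with colour $0$ between them, and a vertex $x$ that splits the middle pair of each. This structure is asymmetric. Indeed, $x$ is the only vertex of degree at least 4, each path is preserved, and none can be reversed.

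**(Tail)** Suppose a connected structure of order $k$ consists of a *head* of at most four vertices and a plain path, the *tail*. Suppose the only adjacency between them joins an end of the tail to a head vertex $p$ of degree at least 3. Then every automorphism fixes the tail and $p$. Indeed, the far end of the tail is the only leaf at distance more than 4 from all vertices of degree at least 3.

**(Mirror)** A palindrome that remains a palindrome after deleting an end letter is constant. Similarly, let $n\ge2$, and suppose colours $e_1,\dots,e_n$ satisfy $e_i=e_{n+1-i}^*$ for $i\le n$ and $e_i=e_{n-i}^*$ for $i<n$. Then they are all equal and undirected.

## 3. Unavoidable patterns

**Theorem 6.** For every $t$ there is $s$ such that every structure with at least $s$ vertices contains a ladder of length $t$, contains a bundle of size $t$, or has an involution moving at most $s$ vertices.

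*Proof.* Suppose not. By compactness there is an infinite structure $U$ with neither pattern and with no involution of finite support. We may take $U$ to be $\kappa$-saturated for some $\kappa>\beth_\omega$. Give all pairs $(x,x)$ a new undirected colour $\bot$.

By Ramsey's theorem, the absence of long ladders implies that each formula $c(x,y)=\alpha$ is stable. We use three standard facts of local stability theory [9, Chapter 1]. They are definability of types, symmetry, and finiteness of the local rank, which drops under forking.

**(S1)** For $M\prec U$ and $a\in U$, there is a unique $M$-definable function $c_M(a,\cdot)$ on $U$ that agrees with $c(a,\cdot)$ on $M$.

**(S2)** We have $c_M(b,a)=c_M(a,b)^*$. This value depends only on $\operatorname{tp}(a/M)$ and $\operatorname{tp}(b/M)$.

**(S3)** There is $R$ such that, for every $a$ and every chain $M_0\prec M_1\prec\dots\prec U$, the function $c_{M_i}(a,\cdot)$ changes at most $R$ times.

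If $a\notin M$, then $c_M(a,\cdot)$ never takes the value $\bot$. Define a graph $\Lambda_M$ on $U\setminus M$ by joining distinct $a,b$ when $c(a,b)\ne c_M(a,b)$.

*Claim 1. $\Lambda_M$ has no induced path on $t$ vertices.*

Let $\bar a=(a_1,\dots,a_t)$ be one. Let $\theta(\bar x)$ say that, for all $i,j$,
$$c(x_i,x_j)=c(a_i,a_j)\quad\text{and}\quad c_M(a_i,x_j)=c_M(a_i,a_j).$$
This is a formula over $M$ satisfied by $\bar a$. By elementarity, we can successively choose solutions $\bar a^1,\dots,\bar a^t$ in $M$, each having the same colours towards the earlier solutions as $\bar a$ has. For $r>s$ we get
$$c(a_i^r,a_j^s)=c(a_i,a_j^s)=c_M(a_i,a_j^s)=c_M(a_i,a_j).$$
These solutions are the rows of a bundle of size $t$, a contradiction.

*Claim 2. Every component of $\Lambda_M$ has a vertex of infinite degree.*

By Claim 1, it suffices to exclude finite components. Let $\bar a$ enumerate one. It satisfies the corresponding formula $\theta$, together with
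$$\forall y\notin\bar x\quad \bigwedge_i c(x_i,y)=c_M(a_i,y).$$
Choose a solution $\bar a'$ of both formulas in $M$. Then $a_i$ and $a_i'$ agree on all vertices outside the two tuples. Moreover $c(a_i',a_j)=c_M(a_i,a_j)=c(a_i,a_j')$. Exchanging the tuples is an involution of finite support, a contradiction.

We now construct models $M_0\prec M_1\prec\cdots$ of size less than $\beth_\omega$, and vertices $a_i\notin M_i$. Write $c_i=c_{M_i}$ and $\Lambda_i=\Lambda_{M_i}$.

Given $M_i$ and $a_i$, take a $\Lambda_i$-path from $a_i$ to a vertex $u$ of infinite degree. Let $M_{i+1}\prec U$ be $|M_i|^+$-saturated and contain both $M_i$ and this path. The neighbourhood of $u$ in $\Lambda_i$ is infinite and definable. By saturation of $U$, it contains a vertex $a_{i+1}\notin M_{i+1}$.

*Claim 3. If $uv$ is an edge of $\Lambda_i$ with $i\ge1$, there are $u',v'\in M_i$ such that $\{u,v,u',v'\}$ contains a $\Lambda_h$-path from $u$ to $v$ for every $h\le i$.*

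Put $\delta=c_i(u,v)$, so that $\delta\ne c(u,v)$. By saturation, choose $u'\in M_i$ realizing $\operatorname{tp}(u/M_{i-1})$ with $c_i(u',v)=\delta$. Then choose $v'\in M_i$ realizing $\operatorname{tp}(v/M_{i-1}u')$ with $c_i(u,v')=\delta$. We have
$$c(u,v')=c(u',v')=c(u',v)=\delta.$$
For $h<i$, the function $c_h$ takes the value $c_h(u,v)$ on each of these three pairs. That value differs from at least one of $c(u,v)$ and $\delta$. So $uv$ or $uv'u'v$ is a path in $\Lambda_h$. This proves the claim.

For $1\le i<j$, Claim 3 gives a $\Lambda_i$-path from $a_i$ to $a_j$ inside $M_{j+1}$. A shortest such path has fewer than $t$ vertices. Apply Claim 3 to its edges. We obtain a set $Q_{ij}\subseteq M_{j+1}$ of size at most $3t$ that contains a $\Lambda_h$-path from $a_i$ to $a_j$ for every $h\le i$.

We finish with a Ramsey argument in the style of Galvin, Rival and Sands [5]. Colour a quadruple $i<j<i'<j'$ red if $c_i(v,\cdot)\ne c_j(v,\cdot)$ for some $v\in Q_{i'j'}$, and blue otherwise. By (S3), the vertices of $Q_{i'j'}$ account for at most $3tR$ changes. So there is no infinite red set, and there is an infinite blue set $h=i_1<i_2<\cdots$.

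Choose a $\Lambda_h$-path $P_m\subseteq Q_{i_mi_{m+1}}$ from $a_{i_m}$ to $a_{i_{m+1}}$. Let $u\in P_p$ and $v\in P_m$ with $m\ge p+3$. Then $u\in M_{i_{p+2}}$, so
$$c(v,u)=c_{i_{p+2}}(v,u)=c_h(v,u)\ne\bot.$$
Thus $u$ and $v$ are distinct and are not joined in $\Lambda_h$. The union of the $P_m$ therefore induces an infinite, connected, locally finite subgraph of $\Lambda_h$. This contradicts Claim 1. ∎

## 4. Ladders and bundles

**Lemma 7.** In a $k$-free structure, a ladder of length $n\ge2k$ contains a half graph or a threshold sequence of length $n-1$. In an oriented graph, a ladder of length $2k$ contains an asymmetric subgraph of order $k$.

*Proof.* If $\alpha$ or $\alpha'$ is directed, we obtain a transitive tournament of order $k$. Assume that both are undirected. Deleting the first vertex exchanges the two sides and replaces $(\beta,\gamma)$ by $(\gamma^*,\beta^*)$.

Suppose $\alpha\notin\{\beta,\gamma\}$. Take the initial segment of odd order $k$ or $k+1$. Its $a$-vertices form the unique largest component in colour $\alpha$, so automorphisms preserve the sides. On each side, the vertices lie in distinct numbers of pairs $(a_i,b_j)$ of colour $\beta$. The segment is therefore asymmetric. The case $\alpha'\notin\{\beta,\gamma\}$ is the same.

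Now let $\alpha,\alpha'\in\{\beta,\gamma\}$. If $\alpha\ne\alpha'$, the ladder or its reverse is a threshold sequence. Otherwise we may assume $\alpha=\alpha'=\gamma$. If $\beta$ is undirected, we have a half graph. If $\beta$ is directed, the initial segment of order $k$ is asymmetric, since no two of its vertices have the same in-degree and out-degree.

For oriented graphs, the only case in which we have not obtained order exactly $k$ is $\alpha=\alpha'=0$ and $\{\beta,\gamma\}=\{\to,\leftarrow\}$. Then the initial segment of order $k$ is acyclic and has a directed Hamiltonian path, so it is asymmetric. ∎

**Lemma 8.** In a $k$-free structure, a bundle of size $20k$ contains a plain path on $10k$ vertices. In an oriented graph, a bundle of size $20k$ contains an asymmetric subgraph of order $k$.

*Proof.* Put $\ell=2\lfloor k/32\rfloor\ge374$. Let $J$ be an interval of $\ell$ columns. For $i,j\in J$, write $i\equiv j$ if $B(i,\cdot)=B(j,\cdot)$ on $J$.

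Consider subintervals of $J$ of distinct lengths that cover each column of $J$ at least eight times. Place them in distinct rows, obtaining a substructure $K$.

Two vertices in equivalent columns are split by at most four vertices of $K$. Two vertices in inequivalent columns are split by at least six. So automorphisms of $K$ permute the equivalence classes. The background colour from a vertex to a class is the majority colour, so automorphisms also preserve $B$, and hence the links. Thus **every automorphism of $K$ fixes pointwise or reverses each chosen interval.**

*Oriented graphs.* Use eight prefixes and eight suffixes of $J$, with the sixteen lengths $\ell,\ell-2,\dots,\ell-30$. Their total length is less than $k$ by between 240 and 271. Make up the difference with one interval of even length and at most one singleton.

Reversing an interval of even length exchanges a linked pair, say in columns $i,i+1$. Then $A(i)$ and $B(i,i+1)$ would be distinct undirected colours. There is only one undirected colour, so $K$ is asymmetric.

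*General structures.* Call an interval $I$ *plain* if $B$ is constant on $I\times I$ and the link colours in $I$ are equal and undirected.

*Case 1: some interval of $\ell-64$ columns in $[k,19k]$ is not plain.* Extend it by 32 columns on each side to obtain $J$.

Call $I\subseteq J$ *reversible* if its reversal preserves the class of each column and is an automorphism of a row restricted to $I$. Call $I$ *uniform* if its columns are all equivalent and its link colours are equal and undirected. Uniform intervals are plain. By (Mirror), if $I$ is not uniform and $|I|\ge3$, then $I$ and $I$ minus a given end are not both reversible.

For $j=0,\dots,15$ we can therefore choose an irreversible interval $I_j$ of length $\ell-2j$ or $\ell-2j-1$. We take a prefix of $J$ for $j<8$ and a suffix for $j\ge8$.

Put $n=k-1-\sum_j|I_j|$, so that $239\le n\le286$. Since $J$ is not uniform, some subinterval of length $n+1$ is not uniform. So we can add an irreversible interval of length $n$ or $n+1$. Finally add a singleton. If the reversal of $I_0$ changes the class of some column, place the singleton in such a column.

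The resulting $K$ has order $k$ or $k+1$. An automorphism fixes the singleton, so it cannot reverse $I_0$. Since at most one class misses $I_0$, it preserves every class. It therefore reverses none of the irreversible intervals. Thus $K$ is asymmetric, a contradiction.

*Case 2: all these intervals are plain.* They overlap, so they use the same background colour $0$ and link colour $1$. If $B$ is constant on $[2k,18k]^2$, we have the required plain path.

Otherwise $B(h,i)\ne B(h,i+1)$ for some $h,i,i+1\in[2k,18k]$. Take a vertex $x$ in column $h$. In other rows, take intervals centred on $\{i,i+1\}$, of distinct even lengths at most $\ell-64$, with total length $k-1$ or $k$. This is possible because $2+4+\dots+(\ell-64)\ge k$. More than four intervals are needed, so (Hub) gives a contradiction. ∎

*Proof of Theorem 2.* Apply Theorem 6 with $t=20k$, followed by Lemma 7 or Lemma 8. ∎

## 5. Paths

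**Lemma 9.** Let $Q$ be a prime $k$-free structure, possibly infinite, containing a plain path on $10k$ vertices. Then $Q$ uses only the colours $0,1$ and is a connected graph of maximum degree 2.

*Proof.* Let $P=p_1\cdots p_n$ be any plain path in these colours with $n\ge10k$. For $x\notin P$, consider the word $w_i=c(x,p_i)$. Call $x$ a *clone of $p_j$* if $w_i=c(p_j,p_i)$ for all $i\ne j$. Call $x$ *terminal* if $w_2=\dots=w_{n-1}=0$ and $w_1,w_n\in\{0,1\}$.

*Step 1. If $w$ is not constant, then $x$ is a clone or is terminal.*

Suppose $w$ has no constant run of length $k$. Choose a change of letter in each of $[k,2k]$, $[3k,4k]$, $[5k,6k]$ and $[7k,8k]$. Centre on these changes subpaths of orders 2, 4, 6 and whichever of $k-13,k-12$ is even. With $x$, they form an asymmetric structure by (Hub), a contradiction.

So there is a maximal constant run of length at least $k$. Reversing $P$ if necessary, assume it starts at position $b+1\ge2$. Its letter is $0$, since otherwise $\{x,p_b,\dots,p_{b+k-2}\}$ is asymmetric. Hence $w_b\ne0$.

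Suppose $b\ge2$. Apply (Tail) with head $\{x,p_{b-2},p_{b-1},p_b\}$, omitting $p_{b-2}$ if $b=2$, and with a tail starting at $p_{b+1}$. The only possible nontrivial automorphism is the transposition $(x\ p_{b-1})$. So $w_b=1$, and $w_{b-2}=1$ if $b\ge3$.

If also $w_e\ne0$ for some $e\notin\{b-2,b-1,b\}$, then $e<b-2$ or $e>b+k$. The head $\{x,p_e,p_{b-1},p_b\}$ then gives an asymmetric structure, because $p_e$ is adjacent only to $x$ in it. Thus $x$ is a clone of $p_{b-1}$.

If $b=1$, then $w_1=1$, since otherwise $xp_1\cdots p_{k-1}$ is asymmetric. If the run does not reach position $n$, apply the same reasoning at its other end. This proves Step 1.

*Step 2. There are no clones.*

Suppose $p_j$ has a clone. We may assume $j\le(n+1)/2$. Let $C$ consist of $p_j$ and its clones. Since $Q$ is prime, some $y\notin C$ splits $\{p_j,x\}$ for some $x\in C$. Necessarily $y\notin P$. The words of $y$ on the plain paths $P$ and $P-p_j+x$ differ exactly at position $j$.

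We claim that they vanish at positions $j+1,\dots,j+k$. Suppose not. Neither word is a nonzero constant, since the other would violate Step 1. So both are words of clones. Their last nonzero positions exceed $j$ and hence agree, so they are clones at the same position. Two such words can differ only at that position, which must therefore be $j$. Then $y\in C$, a contradiction.

Now apply (Tail) with head $\{y,x,p_j,p_{j+1}\}$ and a tail starting at $p_{j+2}$. Every automorphism fixes $p_{j+1}$, then $y$, and then $x$ and $p_j$. This contradicts $k$-freeness.

*Step 3.* Extend $P$ to a maximal plain path $P^*$, possibly infinite. If $P^*$ is a module, it is all of $Q$.

Otherwise let $z$ split $P^*$. By Steps 1 and 2 applied to long finite subpaths, $z$ is adjacent only to ends of $P^*$, and in colour $1$. By maximality, $z$ closes $P^*$ into a cycle. A vertex splitting this cycle would split one of its vertex-deleted paths while being adjacent to an interior vertex of that path. This is impossible, so the cycle is a module and is all of $Q$. ∎

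## 6. Chains and threshold sequences

Following [2], a *chain* is a sequence of distinct vertices $z_1,\dots,z_m$ such that, for each $j\ge3$,
$$c(z_j,z_i)=u_j\quad(i\le j-2),\qquad c(z_j,z_{j-1})=e_j\ne u_j.$$

A vertex $w\ne x,y$ lies in the smallest module containing $x,y$ if and only if some chain starts with $x,y$ and ends with $w$. The "if" part is clear. For the converse, put $N_0=\{x,y\}$ and obtain $N_{i+1}$ from $N_i$ by adding all vertices that split $N_i$. The union is a module. For $i\ge1$, a vertex of $N_{i+1}\setminus N_i$ sees $N_{i-1}$ in one colour and some vertex of $N_i\setminus N_{i-1}$ in another. Following these vertices backwards from $w$ gives the chain.

**Lemma 10.** There is $L$ such that a $k$-free structure with no plain path on $10k$ vertices has no chain of length $L$.

*Proof.* Take a sufficiently long chain. Pairwise nonconsecutive vertices with the same directed colour $u_j$ form a transitive tournament. So fewer than $2k|\Sigma|$ of the $u_j$ are directed. Passing to a long subinterval, we may assume that none is.

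Suppose $u_j$ is constant on $20k$ consecutive indices. The corresponding vertices form a path over this background colour. Each of its subpaths of order $k$ or $k+1$ must admit the reversal. By (Mirror) the path is plain, a contradiction. Hence $u_j$ changes within every $20k$ consecutive indices.

It follows that the later vertices of the chain contain a tower of height $k$ over the first $21k$ vertices. By (Tower), it suffices to find an asymmetric substructure of order between 2 and 7 among those $21k$ vertices. Suppose there is none.

The triangles $z_1z_jz_{j+1}$ and $z_{j-1}z_jz_{j+1}$ are not rainbow, so $\{u_j,e_j\}=\{u_{j+1},e_{j+1}\}$ for $j\ge3$. Call this common pair $\{0,1\}$. Consider a change at an index $j\ge5$, say $u_j=1$ and $u_{j+1}=0$.

One of $z_1,z_{j-3}$ is adjacent to $z_{j-2}$. The vertex $d=z_{j-1}$ is adjacent to exactly one end of this edge. Call that end $a$ and the other $b$. Put $p=z_j$ and $q=z_{j+1}$. These five vertices form a triangle $abp$ with pendant edges $ad$ and $pq$.

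If $u_{j+2}=0$, then $z_{j+2}$ is a pendant vertex at $q$, and the six vertices form an asymmetric graph. By the symmetry between the colours, every such change is therefore immediately followed by another. So we may choose $j$ with
$$(u_j,u_{j+1},u_{j+2},u_{j+3})=(1,0,1,0).$$

Now $s=z_{j+2}$ is adjacent to $a,b,d,p$, and $r=z_{j+3}$ is pendant at $s$. The degrees of $s,a,p,b,d,q,r$ are $5,4,4,3,2,1,1$. The two leaves have neighbours of different degrees, so this graph is asymmetric. ∎

**Lemma 11.** There is $n_0$ with the following property. Let $t_1,t_2,\dots$ be a threshold sequence in a $k$-free structure with no plain path on $10k$ vertices. Then the smallest module containing $t_1,t_2$ contains no $t_j$ with $j\ge n_0$.

*Proof.* Otherwise a chain of length less than $L$ leads from $t_1,t_2$ to $t_j$. If $n_0$ is large, there are $k$ pairs $(t_{2i-1},t_{2i})$ with $2\le i<j/2$ that avoid the chain and all have the same colours towards it. Let $S$ be their union. Let $S_0$ and $S_1$ be its members of even and odd index.

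Each chain vertex sees $S_0$ in one colour $\lambda_0$ and $S_1$ in one colour $\lambda_1$. Call it *inner* if $(\lambda_0,\lambda_1)=(0,1)$. The vertices $t_1,t_2$ are inner, and $t_j$ is not. So some non-inner vertex $z$ splits two inner vertices $y,y'$. From now on, $(\lambda_0,\lambda_1)$ refers to $z$.

The sequence $S$ is a tower over $\{y,y'\}$. Choose an interval $s_1,\dots,s_r$ of it, with $r\in\{k-3,k-2\}$, whose first colour differs from $c(y,y')$. If $\lambda_0=\lambda_1$, choose $r$ so that its last colour differs from $\lambda_0$. Put $K=\{y,y',z,s_1,\dots,s_r\}$.

By (Tower), an automorphism of $K$ that fixes $z$ is trivial. We obtain a contradiction by showing that every automorphism fixes $z$.

- If some $\lambda_i\notin\{0,1\}$, then $z$ is the only vertex in more than two pairs with colours outside $\{0,1\}$.
- If $(\lambda_0,\lambda_1)=(1,0)$, consider the graph of colour $1$. Then $z$ is the only vertex that has both an independent set of four neighbours and a clique of four non-neighbours.
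- Otherwise, by the symmetry between the colours, $\lambda_0=\lambda_1=0$. Then $z$ has degree 1 or 2, and its neighbours have degree at most $r/2+3$. The only other vertices of degree at most 2 are $s_{r-1}$ and $s_{r-3}$, whose neighbours have degree at least $r$. ∎

## 7. Half graphs

A *Ferrers graph* is a bipartite graph in which the neighbourhoods on one side are nested. Equivalently, it is a graph with no induced $C_3$, $C_5$ or $2K_2$. A finite prime Ferrers graph is a half graph of even order.

**Lemma 12.** Let $Q$ be a prime $k$-free structure containing an infinite half graph $a_1,b_1,a_2,b_2,\dots$. Then $Q$ is a Ferrers graph or has an involution moving four vertices. Moreover, every vertex lies in a half graph of every even order $m\ge4$.

*Proof.* Fix a nonprincipal ultrafilter on the indices. Give each vertex $x$ the *label*
$$(\lambda(x),\mu(x))=\bigl(\lim c(x,a_i),\ \lim c(x,b_i)\bigr).$$
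Call a vertex $f$ of a finite set $F$ *removable* if one of the following holds:

(a) $\lambda(f)=0$, $\mu(f)\in\{0,1\}$, and $c(g,f)=\lambda(g)$ for all $g\in F-f$;

(b) $\mu(f)=0$, $\lambda(f)\in\{0,1\}$, and $c(g,f)=\mu(g)$ for all $g\in F-f$.

**Claim.** *Suppose that $|F|\le6$, that $F$ has no nontrivial label-preserving automorphism, and that some $x\in F$ has $\lambda(x)\ne\mu(x)$. Then $F$ has a removable vertex.*

Suppose not. Choose an alternating subsequence $S=(v_1,\dots,v_n)$ of the half graph, disjoint from $F$, on which each vertex of $F$ has the colours given by its label. We show that $F\cup S$ is asymmetric for every odd $n\ge100$. This contradicts $k$-freeness.

Let $\sigma$ be an automorphism, and put $w_i=\sigma(v_i)$. The pair $\{w_i,w_{i+2}\}$ has colour $0$. It is split only by $w_{i+1}$, which sees its two members in the colours $0$ and $1$.

Some three consecutive $w_i$ lie in $S$ and avoid its first and last six vertices. In that part of $S$, only pairs two steps apart have a unique splitting vertex. So these three vertices are consecutive in $S$, in one direction or the other.

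Now suppose $w_j,w_{j+1}$ are consecutive in $S$, with $w_j$ an $a$-vertex, say. If $w_{j+2}$ were in $F$, it would be removable by (a). It is not a $b$-vertex of $S$, since $x$ would split it from $w_j$. So it is an $a$-vertex of $S$, and must be the next vertex in the same direction. The same argument applies to $b$-vertices, using (b), and to decreasing indices.

Thus $\sigma$ fixes $S$ pointwise or reverses it. Since $n$ is odd, reversal preserves the sides and exchanges edges with non-edges between them. So $\sigma$ fixes $S$ pointwise. It then preserves the labels on $F$ and is trivial. This proves the Claim.

*Four parts.* By the Claim for singletons, every label with $\lambda\ne\mu$ is $(0,1)$ or $(1,0)$. Let $A$ and $C$ be the sets of vertices with these labels, respectively. Let $B$ be the set of vertices labelled $(0,0)$ that see some vertex of $A$ in colour $1$. Define $D$ in the same way from $C$.

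Apply the Claim to $\{x,y\}$ with $x\in A$ and $y\notin A$. It gives $c(y,x)=\lambda(y)$, unless $y\in B$ and $c(y,x)=1$.

Next apply it to $\{x,b,y\}$, where $x\in A$, $b\in B$, $c(x,b)=1$ and $y\notin A\cup B$. The vertex $x$ is not removable. Removability of either $b$ or $y$ gives $c(y,b)=\mu(y)$. Hence
$$\text{every }y\notin A\cup B\text{ sees }A\text{ in colour }\lambda(y)\text{ and }B\text{ in colour }\mu(y).\tag{1}$$
Symmetrically, every $y\notin C\cup D$ sees $C$ in colour $\mu(y)$ and $D$ in colour $\lambda(y)$.

In particular, $B$ and $D$ are disjoint. Between $A\cup B$ and $C\cup D$, the pairs in $A\times C$ have colour $1$ and all other pairs have colour $0$. Any vertex outside the four sets has $\lambda=\mu$. So their union is a module, and it is all of $Q$.

The last assertion of the lemma now follows. A vertex of $A$, or an adjacent pair from $A\times B$, can be placed at the start of a suitable subsequence of the half graph. Vertices of $C\cup D$ can similarly be placed at the end.

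*The parts are independent.* Suppose $A$ has a component with at least two vertices. Some vertex splits this component, and by (1) it lies in $B$. It splits an adjacent pair of the component. These three vertices contradict the Claim. The same argument applies to $B$, with a splitting vertex in $A$, and symmetrically to $C$ and $D$. So $Q$ is a bipartite graph with sides $A\cup D$ and $B\cup C$.

*Induced matchings.* Suppose $xb,x'b'$ is an induced $2K_2$, with $x,x'\in A$ and $b,b'\in B$. If $N(x)\setminus N(x')$ has at least two vertices, then some $z\in A$ splits two of them, say $b_1,b_2$.

The set $\{x,x',z,b_1,b_2,b'\}$ then induces $P_4+K_2$ or $P_6$. It has no nontrivial side-preserving automorphism. It also has no vertex of degree 0 or 3, and hence no removable vertex. This contradicts the Claim.

So $N(x)\setminus N(x')=\{b\}$. The same argument applies to the ordered pairs $(x',x)$, $(b,b')$ and $(b',b)$. Therefore $(x\ x')(b\ b')$ is an automorphism. The same holds for an induced $2K_2$ in $C\cup D$.

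If neither $A\cup B$ nor $C\cup D$ contains an induced $2K_2$, then the neighbourhoods of $A\cup D$ are nested, and $Q$ is a Ferrers graph. ∎

**Proposition 13.** There is an even $n_1\ge4$ such that the following hold for every prime $k$-free structure $Q$ containing a plain path on $10k$ vertices or a half graph of length $n_1$.

(i) $Q$ is a connected graph of maximum degree 2, is a Ferrers graph, or has an involution moving four vertices.

(ii) For each even $m$ with $4\le m\le k+1$, every vertex lies in a plain path or a half graph of order $m$.

*Proof.* If $Q$ contains the plain path, use Lemma 9. For structures without such a path, Lemma 10 turns primeness into a first-order property: for all distinct $x,y,w$, a chain of length less than $L$ leads from $x,y$ to $w$.

Being $k$-free, being a Ferrers graph, having an involution moving four vertices, and (ii) are also first-order. If counterexamples existed for arbitrarily large $n_1$, compactness would give a counterexample to Lemma 12. ∎

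## 8. The main theorems

*Proof of Theorem 1.* Suppose $G$ is finite, involution-free, $k$-free and sufficiently large. By Theorem 6 and Lemmas 7 and 8, it contains a plain path on $10k$ vertices, a half graph of length $n_1$, or a threshold sequence of length $n_0+k$.

Suppose first that it contains such a path or half graph $H$. We use modular decomposition [3, 4]. A module is *strong* if it is comparable under inclusion with every module that it meets. A strong module with at least two vertices is partitioned by its maximal proper strong submodules. The quotient by this partition is prime, monochromatic or a transitive tournament.

Let $M$ be the smallest strong module containing $H$, and let $Q$ be its quotient. Since $H$ is prime, it meets each part in at most one vertex. So $Q$ contains $H$, and must be prime. Also $Q$ embeds in $G$, so Proposition 13 applies.

If all parts are singletons, then $G[M]=Q$ has an involution by (i), because finite paths, cycles and prime Ferrers graphs have involutions. This involution extends to $G$, a contradiction.

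So some part has at least two vertices. It is involution-free, and by Lemma 5 it contains a basic structure $X$. Choose an even $m$ with $m-1+|X|\in\{k,k+1\}$. By (ii), $G$ contains a plain path or half graph $H'$ of order $m$ with one vertex replaced by the module $X$.

Since $H'$ is prime, $X$ is the unique maximal proper module of this structure with more than one vertex. Every automorphism therefore induces an automorphism of $H'$ with a fixed vertex, which is the identity. As $X$ is asymmetric, so is the whole structure. This is a contradiction.

In the remaining case, $G$ has the threshold sequence and no plain path on $10k$ vertices. Let $M$ be the smallest module containing $t_1,t_2$. It is involution-free, so it contains a basic structure. By Lemma 11, the vertices $t_j$ with $j\ge n_0$ lie outside $M$. They form a tower over $M$, contradicting (Tower). ∎

*Proof of Theorem 4.* Basic structures are minimal asymmetric. By Lemma 5 there are no other finite ones.

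Let $G$ be an infinite minimal asymmetric structure. It is $k$-free. It is also prime, since automorphisms of modules extend.

By Theorem 6 and Lemmas 7 and 8, $G$ contains one of the three patterns in the preceding proof. If it has no plain path on $10k$ vertices, then Lemma 11 and primeness exclude the threshold sequence. So Proposition 13 applies, and $G$ is an infinite path or a Ferrers graph.

In the second case, order the vertices so that $a$ on the first side is adjacent to $b$ on the second exactly when $a<b$. By primeness, between two vertices of one side there is a vertex of the other. An infinite monotone sequence therefore yields an infinite half graph $a_1,b_1,a_2,b_2,\dots$, after exchanging the sides if necessary.

This half graph is asymmetric, since $b_j$ is its only vertex of degree $j$ and the $a_i$ have distinct neighbourhoods. A one-way infinite path is also asymmetric. Each of the two contains a proper copy of itself, so $G$ is not minimal. ∎

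**Proposition 14.** There are arbitrarily large asymmetric bipartite graphs with no nonempty asymmetric subgraph of even order.

*Proof.* Take a half graph $S$ of odd order at least 101. Add a vertex $x$ adjacent exactly to its $b$-vertices, and a vertex $y$ adjacent exactly to its $a$-vertices.

In the notation of Lemma 12, the vertices $x,y$ have labels $(0,1)$ and $(1,0)$, and $c(x,y)=0$. Neither is removable, so the proof of the Claim shows that the graph is asymmetric.

Consider a nonempty subgraph of even order. If it omits $x$ or $y$, it is a Ferrers graph. It then has two vertices with the same neighbourhood, or it is a half graph of even order. In both cases it has an involution.

If it contains $x$ and $y$, it contains an even number of vertices of $S$. If two consecutive retained vertices of $S$ lie on the same side, they can be exchanged. Otherwise the retained vertices alternate, and reversing them while exchanging $x$ and $y$ is an involution. ∎
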